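\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{\bf Remark}

\title{An upper bound theorem for random Radon partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper determines, in every dimension, how unbalanced the Radon
partition of independent random vectors can be.

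Let $\mu$ be a probability measure on $\R^r$ which vanishes on linear
hyperplanes. Almost surely, $r+1$ independent samples from $\mu$ satisfy a
linear relation which is unique up to a scalar and has no zero coefficient.
The signs of the coefficients divide the samples into two classes, and we
call the size of the smaller class the \emph{type} of the sample. We prove
that for every $\mu$ and every integer $0\le k\le (r-1)/2$,
\begin{equation}\label{main}
\Prob(\text{type}\le k)\ \le\ 2^{-r}\sum_{a=0}^{k}\binom{r+1}{a}.
\end{equation}
Equality holds for all $k$ when $\mu$ is centrally symmetric, by Wendel's
argument \cite{We}. The inequality was known for $k=0$, by the continuous
upper bound theorem of Wagner and Welzl \cite{WW}, and for $r=3$, by work of
Streltsova and Wagner \cite{SW}. We obtain it from a topological statement,
Theorem~\ref{MainThm}, which bears on two further problems:

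1. Eckhoff \cite{E}, Linhart \cite{L} and Welzl \cite{Wz} conjectured that,
among simple arrangements of $n$ hemispheres in $S^d$, the cyclic one has the
most vertices of level at most $k$, for all $k\le (n-d-2)/2$. For $k=0$ this
is McMullen's upper bound theorem \cite{M}. The conjecture has been proved for
$d\le 2$ \cite{AG}, \cite{P}, for $d=3$ if the hemispheres have a common
interior point \cite{Wz}, and for $n=d+4$ \cite{SW}. In general it is known
up to a factor $4$ \cite{Wa}. Under Gale duality, (\ref{main}) is the limit
of the conjecture as $n\to\infty$ with $n-d=r+1$ fixed. We deduce from
(\ref{main}) that the conjecture holds for all $n$, $d$, $k$ up to the factor
$(n/d)^{n-d}$, which tends to $1$ when $n-d=o(\sqrt d)$. We do not prove the
exact inequality for finite $n$.

2. Let $m\le e\le 2m$. Under a continuous map from the $m$-skeleton of a
large simplex to $S^e$, many pairs of disjoint faces of complementary
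dimensions must meet. We find the minimal number of such pairs
asymptotically, for all $m$ and $e$. For $(m,e)=(1,2)$ this is the asymptotic
form of the Harary--Hill formula, which is now known exactly \cite{O},
\cite{SS}. The case $e=2m$ was studied by Hubard, Ndiaye and Sol\'e-Pi
\cite{HNS}. Their upper and lower bounds differ by a factor of order
$\sqrt m$, and they showed that the conjecture in 1.\ would make the upper
bound sharp for geodesic drawings. We prove that it is asymptotically sharp
for all continuous maps.

Here is an outline of the proof. We attach two hyperplanes of an auxiliary
affine space in characteristic $2$ to each vector. The space is a direct sum
of three summands, and each of the two families of hyperplanes involves only
two of them. As a result, the partitions of type at most $k$ do not give
vertices of the arrangement. If there are too few Radon partitions of type
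greater than $k$, then a polynomial of small degree vanishes at one of the two
vertices belonging to each of them. We want to multiply this polynomial by its
mirror image, take residues, and contradict the Borsuk--Ulam theorem. For
this, the polynomial must not vanish at a fixed point of the reflection. We
can ensure this only for a generic arrangement, and a generic arrangement is
not symmetric.

We therefore join the arrangement to its mirror image by a cube of generic
arrangements. The first section shows that the polynomial can be chosen
coherently over this cube, up to homotopy in a Koszul complex, at a small cost
in degree. The main point is a bound for the part of the Koszul homology which
survives a proportional increase of the degree. The second section constructs
the arrangements and the residue map, proves Theorem~\ref{MainThm}, and
derives the applications.

Polynomials which vanish on crossings, and the use of interpolation weights to
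turn them into cycles, come from \cite{O}. Independent transcendentals in
characteristic $2$ are used in \cite{PP} and \cite{SS}. The comparison of
neighbouring arrangements is an interleaving in the sense of persistent
homology \cite{CCGGO}. The product with the mirror image is Steenrod's
construction \cite{St}; see \cite{Ch} for another recent application of it.
The proofs below use only linear algebra and elementary topology.

\subsection*{Conventions}

We write $[n]=\{1,\dots,n\}$, and $N\ge2$ is a fixed integer. Let $\F$ be an
algebraic closure of the field with two elements, and let $K$ be an extension
field of $\F$. All chains have coefficients in $K$, so that no signs or
orientations occur. For a simplicial complex $\Sigma$, we denote by
$C_*(\Sigma)$ the usual chain complex. We denote by $\widetilde C(\Sigma)$ the
augmented chain complex, graded by the \emph{number of vertices}; thus
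$\widetilde C_0(\Sigma)$ is spanned by the empty face $\emptyset$.

\section{A lifting theorem for filtered Koszul complexes}

\subsection{Preliminaries on Koszul complexes}\label{Koszul}

Put $R=K[x_1,\dots,x_N]$. Fix a convex polytope $\Pi\subset[0,2]^N$ which
contains the unit vectors and is closed under decreasing coordinates within
$\R_{\ge0}^N$. For an integer $D\ge0$, let $R_D$ be the span of the monomials
with exponent in $D\Pi$, and put $R_D=0$ for $D<0$. Then
$R_DR_E\subset R_{D+E}$. For $D\ge 0$, the space $R_D$ is invariant under
translations, contains all polynomials of total degree at most $D$, and has
dimension at most $(2D+1)^N$.

A \emph{filtered module} $M$ is an increasing sequence of finite dimensional
subspaces $M(D)\subset K(x_1,\dots,x_N)$, $D\in\Z$, with
$R_EM(D)\subset M(D+E)$. An ideal $I\subset R$ defines the filtered module
$I(D)=I\cap R_D$.

Let $e_S$, $S\subset[N]$, be the standard basis of the exterior algebra on
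$e_1,\dots,e_N$. For $u\in K^N$ define the complex
$$
\Kos^u(M,D)=\bigoplus_{S\subset[N]}M(D-|S|)\,e_S,\qquad
d(fe_S)=\sum_{i\in S}(x_i-u_i)f\,e_{S\setminus i},
$$
graded by $|S|$. For $D\le D'$ let $\rho_j^u(M;D,D')$ be the rank of the map
$$
H_j\Kos^u(M,D)\longrightarrow H_j\Kos^u(M,D')
$$
induced by the inclusion. This rank does not decrease when the interval
$[D,D']$ is replaced by a subinterval. We omit $u$ from the notation if $u=0$.

\begin{Lem}\label{Mult}
Let $h\in R_E$. Multiplication by $h$ and multiplication by $h(u)$ are
homotopic as maps $\Kos^u(M,D)\to\Kos^u(M,D+E+1)$.
\end{Lem}

\begin{proof}
Expanding at $u$, write $h-h(u)=\sum_i(x_i-u_i)h_i$ with $h_i\in R_E$. The
map $\xi\mapsto\sum_ih_i\,e_i\wedge\xi$ is a homotopy.
\end{proof}

\subsection{Ranks at general points}

The homology of $\Kos^u(I,D)$ can be large. We show that at a general point
little of it survives a substantial increase of $D$.

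\begin{Prop}\label{Bound}
Let $I\subset R$ be an ideal, $D\ge0$ and $g\ge1$. Suppose that
$\rho=\rho^u_j(I;D,D+Ng)$ has the same value for all $u\in\F^N$. Then
$$
\rho\ \le\ \Bigl(\frac{2\,(2D+2Ng+1)}{g}\Bigr)^N.
$$
\end{Prop}

\begin{proof}
Choose $G\subset\F$ with $|G|=g$. Put $\chi(t)=\prod_{c\in G}(t-c)$ and
$\chi_c(t)=\chi(t)/(t-c)$. For $u\in G^N$ define linear maps
$$
\iota_u(fe_S)=\prod_{i\notin S}\chi_{u_i}(x_i)\,fe_S,\qquad
\pi_u(fe_S)=\prod_{i\in S}\chi_{u_i}(x_i)\,fe_S .
$$
The composite $\pi_{u'}\iota_u$ is the restriction of the tensor product,
over $i\in[N]$, of the chain maps
$$
\bigl(R\xrightarrow{\,x_i-u_i\,}R\bigr)\longrightarrow
\bigl(R\xrightarrow{\,x_i-u_i'\,}R\bigr)
$$
given by $\chi_{u_i'}(x_i)$ in degree $1$ and by $\chi_{u_i}(x_i)$ in degree
$0$.

If $u_i\ne u_i'$, then multiplication by
$\chi(x_i)/((x_i-u_i)(x_i-u_i'))$ is a null-homotopy of the $i$-th factor.
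Tensoring with the other factors gives a null-homotopy of $\pi_{u'}\iota_u$
whose entries are polynomials of total degree at most $N(g-1)$. Hence, for
$u\neq u'$, the map
$$
\pi_{u'}\iota_u\colon\Kos^u(I,D)\longrightarrow\Kos^{u'}(I,D+Ng)
$$
is zero on homology. For $u=u'$ it is multiplication by
$\prod_i\chi_{u_i}(x_i)$, which by Lemma~\ref{Mult} is homotopic to a non-zero
multiple of the inclusion.

For each $u\in G^N$ choose $j$-cycles $\xi_{u,1},\dots,\xi_{u,\rho}$ in
$\Kos^u(I,D)$ whose classes in $H_j\Kos^u(I,D+Ng)$ are independent. The
$\rho g^N$ vectors $\iota_u(\xi_{u,i})$ are linearly independent. Indeed,
applying $\pi_{u'}$ to a relation and passing to homology shows that the
coefficients belonging to $u'$ vanish. These vectors lie in
$\bigoplus_SR_{D+Ng}\,e_S$, which has dimension at most $2^N(2D+2Ng+1)^N$.
\end{proof}

\subsection{Families parametrized by a cube}\label{Cube}

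Let $n>N$, and let $P$ be the barycentric subdivision of the $N$-skeleton of
the cube $[0,1]^n$. It is $(N-1)$-connected, and in particular simply
connected. A simplex $y$ of $P$ is a chain of faces of the cube of dimension
at most $N$. We write $\sigma(y)$ for the smallest face in the chain. Note
that $\sigma(y')\supset\sigma(y)$ whenever $y'$ is a face of $y$.

Suppose that for each vertex $v\in\{0,1\}^n$ we are given a filtered module
$M_v$ consisting of functions which are regular at $0$. For a face $\sigma$ of
the cube put
$$
M_\sigma(D)=\bigcap_{v\in\sigma}M_v(D),
$$
where $v$ runs over the vertices of $\sigma$. Set $c=2N+1$.

\begin{Thm}\label{Lift}
Let $D_0\ge0$ and $L\geq c$ be integers, and put $D_1=D_0+3NL$. Assume:
\begin{enumerate}
\item[(a)] The ranks $\rho_j(D,D')=\rho_j(M_v;D,D')$ do not depend on $v$.
\item[(b)] For each face $\sigma$ of dimension at most $N$ there is an
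$h_\sigma\in R_{2N}$ with $h_\sigma(0)=1$ and
$h_\sigma M_v(D)\subset M_\sigma(D+2N)$ for all $v\in\sigma$ and all $D$.
\item[(c)] Each $M_v(D_0)$ contains a function which does not vanish at $0$.
\item[(d)] $\rho_j(D,D+L)<\lfloor L/c\rfloor$ for all $j$ and all
$0\le D\le D_1-L$.
\end{enumerate}
Then one can assign to each simplex $y$ of $P$ of dimension $j\le N-1$ an
element
$$
\phi(y)\in\Kos(M_{\sigma(y)},D_1)
$$
of degree $j$, such that $\phi(y)(0)=1$ if $j=0$, and
$d\phi(y)=\phi(\partial y)$ if $j>0$.
\end{Thm}

\begin{proof}
By induction on $j$, we construct $\phi$ on the $j$-skeleton of $P$ with
$E_j=D_0+(3j+1)L$ in place of $D_1$. For $j=0$, a vertex of $P$ is a face
$\sigma$ of the cube. We assign to it the function $h_\sigma f$, where
$f\in M_v(D_0)$ for some $v\in\sigma$ and $f(0)=1$.

Suppose $\phi$ has been constructed on the $j$-skeleton, with $j\le N-2$. The
numbers
$$
\rho_j(E_j+tc,\ E_j+3L-tc),\qquad t=0,\dots,\lfloor L/c\rfloor,
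$$
form a non-decreasing sequence. They are at most $\rho_j(E_j+L,E_j+2L)$,
which is less than $\lfloor L/c\rfloor$. So two consecutive ones agree, and we
obtain integers $D'$ and $D''$ with $E_j\le D'\le D''-c$, $D''\le E_{j+1}$ and
\begin{equation}\label{stable}
\rho_j(D'-c,D'')=\rho_j(D',D'')=\rho_j(D',D''-c).
\end{equation}
For a face $\sigma$ of dimension at most $N$, write
$H_\sigma(D)=H_j\Kos(M_\sigma,D)$ and
$$
\cH_\sigma=\im\bigl(H_\sigma(D')\longrightarrow H_\sigma(D'')\bigr).
$$

\begin{Claim}
For each vertex $v\in\sigma$, the inclusion $M_\sigma\subset M_v$ induces an
isomorphism $\cH_\sigma\to\cH_v$.
\end{Claim}

By (b), multiplication by $h_\sigma$ induces maps $H_v(D)\to H_\sigma(D+c)$.
By Lemma~\ref{Mult}, their composites with the maps $H_\sigma\to H_v$, in
either order, are the natural maps from $D$ to $D+c$. The first equality in
(\ref{stable}) says that every element of $\cH_v$ comes from $H_v(D'-c)$. It
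therefore comes from $H_\sigma(D')$, which proves surjectivity. Now let
$\xi\in H_\sigma(D')$ map to zero in $H_v(D'')$. By the second equality, it
maps to zero already in $H_v(D''-c)$. Multiplying by $h_\sigma$, we see that
it maps to zero in $H_\sigma(D'')$. This proves the Claim.

It follows that $\cH_{\sigma'}\to\cH_\sigma$ is an isomorphism for all
$\sigma\subset\sigma'$. Thus the spaces $\cH_\sigma$ form a local system on
$P$. Since $P$ is simply connected, they can be identified compatibly with a
single vector space $\cH$.

For a $(j+1)$-simplex $y$, the element $\phi(\partial y)$ is a $j$-cycle in
$\Kos(M_{\sigma(y)},D')$. Let $o(y)\in\cH$ be its class. The cochain $o$ is a
cocycle because $\partial^2=0$. As $H^{j+1}(P;\cH)=0$, it is the coboundary of
a $j$-cochain $b$. For each $j$-simplex $y'$, subtract from $\phi(y')$ a cycle
in $\Kos(M_{\sigma(y')},D')$ which represents $b(y')$. This does not change
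$d\phi(y')$.

If $j=0$, we choose $b$ to vanish at one vertex. Evaluation at $0$ defines a
linear form on $\cH$ which kills the values of $o$. Since $P$ is connected, it
also kills the values of $b$. So the condition $\phi(y')(0)=1$ is preserved.

After this correction, $\phi(\partial y)$ is a boundary in
$\Kos(M_{\sigma(y)},D'')$ for every $(j+1)$-simplex $y$. We choose $\phi(y)$
in this complex with $d\phi(y)=\phi(\partial y)$.
\end{proof}

\section{Symmetric complexes and their non-faces}

\subsection{Symmetric complexes}

Put $E=\{\pm1,\dots,\pm n\}$. A \emph{signed set} is a subset of $E$ which
contains no pair $\{l,-l\}$. Its \emph{type} is the minimum of the number of
its positive elements and the number of its negative elements. A
\emph{symmetric complex} is a simplicial complex $\Sigma$ of signed sets which
is invariant under $s\colon l\mapsto-l$. An \emph{antipodal map} from $\Sigma$
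to a sphere is a continuous map $f$ with $f\circ s=-f$.

Fix an integer $\kappa$ with $1\le\kappa\le N/2$. Let $\nu_\kappa(\Sigma)$ be
the number of signed sets of size $N$ and type at least $\kappa$ which are not
faces of $\Sigma$, and put
$$
V_\kappa=\sum_{a=\kappa}^{N-\kappa}\frac1{a!\,(N-a)!}.
$$

\begin{Thm}\label{MainThm}
For every $\eta>0$ there is an $n_0=n_0(N,\eta)$ with the following property.
If $n\ge n_0$ and $\Sigma$ is a symmetric complex on $E$ which admits an
antipodal map to $S^{N-2}$, then
$$
\nu_\kappa(\Sigma)\ \ge\ 2(1-\eta)\,V_\kappa\,(n/2)^N .
$$
\end{Thm}

In other words, $\Sigma$ misses at least a fraction $2^{1-N}-o(1)$ of the
signed sets of size $N$ and type at least $\kappa$. The constant is optimal by
Theorem~\ref{Random} below.

Since $S^{N-2}$ is $(N-3)$-connected and $s$ acts freely, an antipodal map on
$\Sigma$ extends over all signed sets of size at most $N-1$. Adding these sets
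to $\Sigma$ does not change $\nu_\kappa(\Sigma)$. Until the end of
Section~\ref{Proof}, we therefore fix a symmetric complex $\Sigma$ which has
an antipodal map to $S^{N-2}$ and \emph{contains all signed sets of size at
most $N-1$}.

We divide the variables $x_1,\dots,x_N$ into three groups
$$
p=(p_1,\dots,p_\kappa),\qquad q=(q_1,\dots,q_\kappa),\qquad
z=(z_1,\dots,z_{N-2\kappa}).
$$
We let $s$ act on the variables by exchanging $p_i$ with $q_i$ and fixing $z$.
It acts $K$-linearly on rational functions, and it permutes $e_1,\dots,e_N$ in
the same way as the variables.

\subsection{A Borsuk--Ulam lemma}

Regard $X=\{x_1,\dots,x_N\}$ as a set of $N$ additional vertices. For
$S\subset[N]$, let $\Sigma_S$ be the join of $\Sigma$ with the full simplex on
$\{x_i: i\notin S\}$. Define
$$
\cC=\bigoplus_{S\subsetneq[N]}\widetilde C(\Sigma_S)\,e_S,\qquad
\delta(\gamma\,e_S)=(\partial\gamma)\,e_S+\sum_{i\in S}\gamma\,e_{S\setminus i}.
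$$
This is a chain complex, in which $\tau e_S$ has degree $|\tau|+|S|$, and $s$
acts on it. Each $\Sigma_S$ with $S\ne[N]$ is a cone. Filtering by $|S|$, we
conclude that $\cC$ is acyclic.

Define $\pi\colon\cC\to\widetilde C(\Sigma)$ by
$\pi((\tau\cup X)e_\emptyset)=\tau$ for $\tau\in\Sigma$, and by $\pi=0$ on all
other basis elements. This is an $s$-equivariant chain map which lowers the
degree by $N$.

\begin{Lem}\label{BU}
There are no elements $\zeta_j\in\cC$ of degree $N+j$, $j=0,\dots,N-1$, such
that $\delta\zeta_0=0$, $\pi(\zeta_0)=\emptyset$, and
$$
\delta\zeta_j=(1+s)\zeta_{j-1},\qquad \pi(\zeta_j)=0\qquad(1\le j\le N-1).
$$
\end{Lem}

\begin{proof}
Suppose there are. Put $\theta_{-1}=0$. Since $\cC$ is acyclic and
$(1+s)^2=0$, we can successively choose $\theta_j$ of degree $N+j+1$ with
$\delta\theta_j=\zeta_j+(1+s)\theta_{j-1}$. Then $\gamma_j=\pi(\theta_j)$ is a
$j$-dimensional chain of $\Sigma$, and
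$$
\partial\gamma_0=\emptyset,\qquad
\partial\gamma_j=(1+s)\gamma_{j-1}\quad(1\le j\le N-1).
$$
We conclude as in \cite{Wk}. Give $S^{N-2}$ the antipodal cell structure with
two cells in each dimension. By equivariant cellular approximation, the
antipodal map induces an equivariant chain map which preserves the
augmentation. Let $\lambda_j$ be the sum of the coefficients of the image of
$\gamma_j$. The relations above give $\lambda_0=1$ and
$\lambda_j=\lambda_{j-1}$. But $\lambda_{N-1}=0$, since there are no cells of
dimension $N-1$.
\end{proof}

\subsection{The family of arrangements}\label{Family}

For $l\in[n]$ and $i\in\{0,1\}$, let $a_{l,i}$ be an affine function of
$N-\kappa$ variables with constant term $1$. We take all the other
coefficients of these $2n$ functions to be independent indeterminates, and we
let $K$ be the field which they generate over $\F$. For a vertex
$v\in\{0,1\}^n$ put
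$$
\alpha_l^v=a_{l,v_l}(p,z),\qquad \beta_l^v=a_{l,1-v_l}(q,z).
$$
If $\bar v$ denotes the opposite vertex of the cube, then
\begin{equation}\label{mirror}
s\alpha_l^v=\beta_l^{\bar v},\qquad s\beta_l^v=\alpha_l^{\bar v}.
\end{equation}
We index these functions and the coordinates by $E\cup X$:
$$
\ell^v_{l}=\alpha_l^v,\qquad \ell^v_{-l}=\beta_l^v,\qquad \ell^v_{x_i}=x_i.
$$
For $\tau\subset E\cup X$, let $Z_v(\tau)\subset K^N$ be the common zero set
of the functions $\ell^v_b$, $b\in\tau$.

\begin{Lem}\label{Simple}
If $Z_v(\tau)$ is not empty, then it has codimension $|\tau|$. If in addition
$\tau$ is a signed set of size $N$, then $\tau$ has type at least $\kappa$.
\end{Lem}

\begin{proof}
The first assertion is clear for $\tau\subset X$. Add the elements of
$\tau\cap E$ one at a time. A non-empty intersection obtained so far has a
point defined over the field generated by the coefficients already used. The
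next function has constant term $1$, and its other coefficients are
algebraically independent over that field. Hence it does not vanish at this
point, and the first assertion follows by induction.

The $\alpha^v_l$ involve only $N-\kappa$ of the variables, and so do the
$\beta^v_l$. Thus $\tau$ has at most $N-\kappa$ elements of each sign, which
gives the second assertion.
\end{proof}

From now on, $R_D$ is the space of polynomials of degree at most $D$ in $p$,
degree at most $D$ in $q$, and total degree at most $2D$. The corresponding
polytope $\Pi$ satisfies the assumptions of Section~\ref{Koszul}. The space
$R_D$ is $s$-invariant, and the product of an $\alpha$ and a $\beta$ lies in
$R_1$.

\begin{Lem}\label{Volume}
$\dim R_D=V_\kappa D^N+O(D^{N-1})$.
\end{Lem}

\begin{proof}
We must show that $\Pi$ has volume $V_\kappa$. It is obtained from the simplex
$\{t_i\ge0,\ \sum t_i\le2\}$, of volume $2^N/N!$, by removing two disjoint
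congruent pieces. One of them is given by $t_1+\dots+t_\kappa>1$. For a
uniform random point of the simplex, the partial sums of the coordinates are
distributed as the order statistics of $N$ independent uniform points of
$[0,2]$. The $\kappa$-th of them exceeds $1$ with probability
$2^{-N}\sum_{a<\kappa}\binom Na$. Hence $\Pi$ has volume
$\frac1{N!}\sum_{a=\kappa}^{N-\kappa}\binom Na=V_\kappa$.
\end{proof}

The non-faces counted by $\nu_\kappa(\Sigma)$ come in pairs $\tau,s\tau$. Let
$T$ contain one member of each pair, so that $|T|=\nu_\kappa(\Sigma)/2$. Let
$I_v\subset R$ be the ideal of polynomials which vanish on $Z_v(\tau)$ for all
$\tau\in T$ and on $Z_v(\{l,-l\})$ for all $l\in[n]$. Define filtered modules
$$
M_v(D)=\frac{1}{\alpha_1^v\cdots\alpha_n^v}\,\bigl(I_v\cap R_D\bigr).
$$

\begin{Prop}\label{Hyp}\hfill
\begin{enumerate}
\item[i)] The ranks $\rho^u_j(M_v;D,D')=\rho_j^u(I_v;D,D')$ do not depend on
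$v$ or on $u\in\F^N$.
\item[ii)] The family $(M_v)$ satisfies condition {\rm (b)} of
Theorem~\ref{Lift}.
\item[iii)] If $D\geq 0$ and $\dim R_D>|T|+n(2D+1)^{N-2}$, then each $M_v(D)$
contains a function which does not vanish at $0$.
\end{enumerate}
\end{Prop}

\begin{proof}
i) For $u\in\F^N$ consider the $2n$ functions
$$
\alpha_l^v(x+u)/\alpha_l^v(u),\qquad \beta_l^v(x+u)/\beta_l^v(u).
$$
They have constant term $1$ and depend on $(p,z)$ and on $(q,z)$,
respectively. Their other coefficients are algebraically independent over
$\F$, because a substitution of the form $a\mapsto a/(1+\langle a,u\rangle)$
is birational. So after moving $u$ to the origin, the arrangements for all
pairs $(v,u)$ arise from one arrangement over a rational function field, by
different embeddings of this field into $K$. The spaces $R_D$ are translation
invariant, and ranks of linear maps do not change under field extensions. This
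proves i).

ii) Let $\Lambda\subset[n]$ be the set of coordinates which are not constant
on $\sigma$, so that $|\Lambda|\le N$. Put
$$
h_\sigma=\prod_{l\in\Lambda}\ \prod_{i=0,1}a_{l,i}(p,z)\,a_{l,i}(q,z)\in R_{2N}.
$$
Let $v,v'\in\sigma$ and $F\in I_v\cap R_D$. Then
$$
h_\sigma\cdot\frac{F}{\prod_l\alpha_l^v}=\frac{F'}{\prod_l\alpha_l^{v'}},
\qquad
F'=F\prod_{l\in\Lambda}\alpha_l^{v'}\alpha_l^{\bar v}\beta_l^v\beta_l^{\bar v}
\in R_{D+2N}.
$$
For $l\in\Lambda$, the polynomial $F'$ is divisible by
$\alpha_l^{v'}\beta_l^{v'}$. It therefore vanishes on $Z_{v'}(\tau)$ if $\tau$
contains $l$ or $-l$ for some $l\in\Lambda$. For all other $\tau$ we have
$Z_{v'}(\tau)=Z_v(\tau)$. Hence $F'\in I_{v'}$.

iii) By Lemma~\ref{Simple}, each $\tau\in T$ imposes at most one linear
condition on $R_D$, and each pair $\{l,-l\}$ imposes at most $(2D+1)^{N-2}$.
So $I_v\cap R_D$ contains a polynomial $F\neq0$. As $\F$ is infinite,
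$F(u)\ne0$ for some $u\in\F^N$. By the argument in i), the rank of the
evaluation at $u$ on $I_v\cap R_D$ does not depend on $u$. Thus it is $1$ for
$u=0$ as well.
\end{proof}

\subsection{The residue construction}

Put $D_1=\lfloor(n-N-1)/2\rfloor$, and let $\Omega_v$ be the space of rational
functions
$$
\omega=\frac{\Phi}{\prod_l\alpha_l^v\beta_l^v},\qquad \Phi\in R_{2D_1}.
$$
Call $\tau\subset E\cup X$ a \emph{basis} if $|\tau|=N$ and $Z_v(\tau)$ is a
point $\xi_\tau$. For a basis $\tau$, let $\det\tau\neq0$ be the determinant
of the linear parts of the $\ell_b^v$, $b\in\tau$. By Lemma~\ref{Simple}, no
other $\ell^v_b$ vanishes at $\xi_\tau$. So we may define a chain of the full
simplex on $E\cup X$ by
$$
\Res_v(\omega)=\sum_{\tau\text{ basis}}
\frac{\Phi(\xi_\tau)}
{\det\tau\cdot\prod_{b\in(E\cup X)\setminus\tau}\ell^v_b(\xi_\tau)}\ \tau .
$$

\begin{Prop}\label{Residue}
Let $\omega\in\Omega_v$.
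\begin{enumerate}
\item[i)] $\Res_v(\omega)$ is a cycle.
\item[ii)] The coefficient of $X$ in $\Res_v(\omega)$ is $\omega(0)$.
\item[iii)] $\Res_{\bar v}(s\omega)=s\Res_v(\omega)$.
\item[iv)] If $\omega$ also lies in $\Omega_{v'}$, then
$\Res_v(\omega)=\Res_{v'}(\omega)$.
\end{enumerate}
\end{Prop}

\begin{proof}
i) Let $\tau'$ be a set of size $N-1$ which is contained in a basis. Then
$Z_v(\tau')$ is a line. Choose a parameter $t$ on it such that
$d\ell_b^v/dt$ is the determinant of the linear parts belonging to
$\tau'\cup\{b\}$, for every $b\notin\tau'$. By Lemma~\ref{Simple}, the form
$$
\frac{\Phi\,dt}{\prod_{b\notin\tau'}\ell_b^v}
$$
is defined on the line and has at most simple poles there. Its residues are
the coefficients in $\Res_v(\omega)$ of the bases containing $\tau'$. Their
sum is zero if the degree in $t$ of the denominator exceeds that of $\Phi$ by
at least $2$.

The line is defined over the field generated by the coefficients of the
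$\ell^v_b$, $b\in\tau'$. Therefore no $\alpha_l^v$ with $l\notin\tau'$ is
constant on it, unless $p$ and $z$ are constant. The same holds for the
$\beta_l^v$ with $-l\notin\tau'$, with $q$ in place of $p$.

If $p$ and $z$ are constant on the line, then $q$ is not. In this case $\Phi$
has degree at most $2D_1\le n-N-1$, and the denominator has degree at least
$n-N+1$. The case of constant $q$ and $z$ is symmetric. In the remaining case,
$\Phi$ has degree at most $4D_1\le2n-2N-2$, and the denominator has degree at
least $2n-N+1$.

ii) This holds because $\xi_X=0$ and $\det X=1$.

iii) This follows from (\ref{mirror}).

iv) Let $\Lambda$ be the set of $l$ with $v_l\ne v'_l$. Since $\kappa\ge1$,
the $4n$ polynomials $a_{l,i}(p,z)$, $a_{l,i}(q,z)$ are pairwise coprime.
Hence the numerators of $\omega$ with respect to $v$ and $v'$ have the form
$$
\Phi_0\prod_{l\in\Lambda}\alpha_l^v\beta_l^v
\qquad\text{and}\qquad
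\Phi_0\prod_{l\in\Lambda}\alpha_l^{v'}\beta_l^{v'}
$$
with the same polynomial $\Phi_0$. If $\tau$ contains $l$ or $-l$ for some
$l\in\Lambda$, then its coefficient is zero in both chains. For all other
$\tau$, the factors indexed by $\Lambda$ cancel, and the two formulas agree.
\end{proof}

\subsection{Proof of Theorem~\ref{MainThm}}\label{Proof}

We may assume $\eta<1$. Suppose that $|T|<(1-\eta)V_\kappa(n/2)^N$. We derive
a contradiction when $n$ is large in terms of $N$ and $\eta$.

First we apply Theorem~\ref{Lift}. Choose $0<\eps<1/(6N^2)$ with
$(1-6N^2\eps)^N>1-\eta$, and put
$$
g=\lceil\eps n\rceil,\qquad L=Ng,\qquad
D_0=D_1-3NL=(1-6N^2\eps)\,\frac n2+O(1).
$$
Conditions (a) and (b) hold by Proposition~\ref{Hyp}. For large $n$,
Lemma~\ref{Volume} gives $\dim R_{D_0}>|T|+n(2D_0+1)^{N-2}$, so that (c) holds
too. For $0\le D\le D_1-L$, Propositions~\ref{Hyp} and \ref{Bound} give
$$
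\rho_j(D,D+L)\le\bigl(2(2D_1+1)/g\bigr)^N\le(2/\eps)^N.
$$
This bound does not depend on $n$, whereas $L\to\infty$. So (d) holds for
large $n$, and we obtain a map $\phi$ as in Theorem~\ref{Lift}.

Next we multiply $\phi$ by its mirror image. The antipodal map of the cube
induces a free involution $y\mapsto\bar y$ on the simplices of $P$. There is a
chain map
$$
\Delta\colon C_*(P)\longrightarrow C_*(P)\otimes C_*(P)
$$
with the following three properties. For a vertex $y$ we have
$\Delta(y)=y\otimes y$. For any simplex $y$, the chain $\Delta(y)$ is a sum of
terms $y'\otimes y''$ with $y'$ and $y''$ faces of $y$. Finally, $\Delta$ is
equivariant for the involution $y'\otimes y''\mapsto\bar y''\otimes\bar y'$ of
the target. Indeed, the tensor square of the chain complex of a simplex has
the homology of a point. So one can define $\Delta$ by induction on the
dimension on one simplex of each pair $y,\bar y$, and extend it equivariantly.

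For $y$ of dimension $j\le N-1$ with $\Delta(y)=\sum y'\otimes y''$, put
$$
\psi(y)=\sum\phi(y')\wedge s\phi(\bar y'')=\sum_{|S|=j}\omega_S(y)\,e_S .
$$
The Koszul differential at $0$ is a derivation which commutes with $s$, and
the exterior product is commutative in characteristic $2$. Hence
\begin{equation}\label{psi}
d\psi(y)=\psi(\partial y),\qquad \psi(\bar y)=s\psi(y),
\end{equation}
and $\psi(y)(0)=1$ for each vertex $y$.

Now we take residues. Let $v$ be a vertex of $\sigma(y)$. For all faces $y'$
and $y''$ of $y$ we have $\phi(y')\in\Kos(M_v,D_1)$ and
$\phi(\bar y'')\in\Kos(M_{\bar v},D_1)$. Write $x^S=\prod_{i\in S}x_i$. By
(\ref{mirror}), the function $x^S\omega_S(y)$ lies in $\Omega_v$, and its
numerator $\Phi$ lies in the ideal $x^S\cdot I_v\cdot sI_{\bar v}$.

We claim that $\Res_v(x^S\omega_S(y))$ is supported on $\Sigma_S$. The
elements of $sI_{\bar v}$ vanish on $sZ_{\bar v}(\tau)=Z_v(s\tau)$ for all
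$\tau\in T$. Thus a basis $\tau$ with $\Phi(\xi_\tau)\ne0$ contains no $x_i$
with $i\in S$, contains no pair $\{l,-l\}$, and does not belong to $T\cup sT$.
If the signed set $\tau\cap E$ has fewer than $N$ elements, it is a face of
$\Sigma$ by our assumption on $\Sigma$. Otherwise $\tau\subset E$, and $\tau$
has type at least $\kappa$ by Lemma~\ref{Simple}. Then $\tau$ is a face of
$\Sigma$ because it does not belong to $T\cup sT$. This proves the claim.

We can therefore define
$$
\Psi(y)=\sum_{|S|=j}\Res_v\bigl(x^S\omega_S(y)\bigr)\,e_S\in\cC,
$$
an element of degree $N+j$. By Proposition~\ref{Residue}.iv), it does not
depend on the choice of $v\in\sigma(y)$. In particular, one vertex $v$ can be
used for $y$ and for all its faces. Proposition~\ref{Residue} and (\ref{psi})
now give
$$
\delta\Psi(y)=\Psi(\partial y),\qquad\Psi(\bar y)=s\Psi(y).
$$
Moreover $\pi\Psi(y)=\emptyset$ if $j=0$, and $\pi\Psi(y)=0$ if $j>0$.

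Let $c_0$ be a vertex of $P$. Since $P$ is $(N-1)$-connected, there are chains
$c_j\in C_j(P)$ with $\partial c_j=c_{j-1}+\bar c_{j-1}$ for $1\le j\le N-1$.
The elements $\zeta_j=\Psi(c_j)$ contradict Lemma~\ref{BU}. \qed

\subsection{Random Radon partitions}

We can now prove the inequality (\ref{main}).

\begin{Thm}\label{Random}
Let $r\ge1$, and let $\mu$ be a Borel probability measure on $\R^r$ which
vanishes on every linear hyperplane. For each integer $0\le k\le(r-1)/2$, the
type of $r+1$ independent samples from $\mu$ satisfies
$$
\Prob(\text{\rm type}\le k)\ \le\ 2^{-r}\sum_{a=0}^k\binom{r+1}{a}.
$$
Equality holds if $\mu$ is centrally symmetric.
\end{Thm}

\begin{proof}
Put $N=r+1$ and $\kappa=k+1$. Take independent samples $w_1,\dots,w_n$, and
set $w_{-l}=-w_l$. Almost surely, any $r$ of the samples are linearly
independent. Let $\Sigma$ consist of the signed sets $\tau$ for which the
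convex hull of $\{w_b: b\in\tau\}$ does not contain $0$. This is a symmetric
complex. Extending $b\mapsto w_b$ linearly and normalizing gives an antipodal
map $\Sigma\to S^{N-2}$.

A signed set of size $N$ is a non-face precisely if it is the sign pattern of
a linear relation. So $\nu_\kappa(\Sigma)$ is twice the number of $N$-element
subsamples of type at least $\kappa$. Taking expectations in
Theorem~\ref{MainThm}, we find
$$
\binom nN\Prob(\text{type}\ge\kappa)\ \ge\ (1-o(1))\,V_\kappa\,(n/2)^N .
$$
As $n\to\infty$, this gives
$\Prob(\text{type}\ge\kappa)\ge2^{-N}\sum_{a=\kappa}^{N-\kappa}\binom Na$,
which is the asserted inequality.

If $\mu$ is centrally symmetric, the distribution of the sample is invariant
under changing the signs of individual vectors. Then all $2^{N-1}$ unordered
partitions are equally likely, and equality holds.
\end{proof}

\subsection{Sublevels of arrangements}

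Let $d\ge1$, and let $b_1,\dots,b_n\in\R^{d+1}$ be vectors any $d+1$ of which
are linearly independent. They define a simple arrangement of hemispheres in
$S^d$. A \emph{vertex} is a point $\xi\in S^d$ orthogonal to $d$ of the
vectors, and its \emph{level} is the number of $l$ with
$\langle b_l,\xi\rangle<0$. Let $f_{\le k}$ be the number of vertices of level
at most $k$. Let $f_{\le k}^{\rm cyc}$ be the same number for the
\emph{cyclic} arrangement $b_l=(1,l,\dots,l^d)$.

\begin{Cor}\label{Levels}
Put $N=n-d$. For $0\le k\le(N-2)/2$ we have
$$
f_{\le k}\ \le\ 2\Bigl(\frac n2\Bigr)^N\sum_{a=0}^k\frac1{a!\,(N-a)!}
\ \le\ \Bigl(\frac nd\Bigr)^{N}f_{\le k}^{\rm cyc}
\ \le\ e^{N^2/d}\,f_{\le k}^{\rm cyc}.
$$
\end{Cor}

\begin{proof}
Let $w_1,\dots,w_n\in\R^{N-1}$ be a Gale dual configuration, so that the
linear relations among the $w_l$ are the vectors
$(\langle b_l,\xi\rangle)_l$, $\xi\in\R^{d+1}$. Any $N-1$ of the $w_l$ are
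linearly independent, and the vertices of level at most $k$ correspond
bijectively to the $N$-element subconfigurations of type at most $k$.

Let $\mu$ be the average of the uniform distributions on $n$ balls centred at
the $w_l$. We take the balls so small that moving the $w_l$ within them
changes no type. Counting only samples from $N$ different balls, we get
$\Prob(\text{type}\le k)\ge N!\,f_{\le k}/n^N$. The first inequality now
follows from Theorem~\ref{Random}.

A vertex of the cyclic arrangement is a real polynomial of degree $d$ with $d$
distinct roots in $[n]$, up to a positive factor. The remaining $N$ elements
of $[n]$ are distributed over $d+1$ intervals with alternating signs, and each
sign belongs to at least $d/2$ intervals. There are
$\binom{a+t-1}{a}\ge t^a/a!$ ways to write $a$ as an ordered sum of $t$
non-negative integers. Taking the two choices of the leading sign into
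account, we find at least $2(d/2)^N/(a!\,(N-a)!)$ vertices of level $a$. This
gives the second inequality, and the third follows from $n/d=1+N/d$.
\end{proof}

\subsection{Maps from skeleta to spheres}

Let $m$ and $e$ be integers with $0\le m\le e\le2m$, and let $f$ be a
continuous map from the $m$-skeleton of the simplex on $[n]$ to $S^e$. A
\emph{Radon pair} of $f$ is an unordered pair of disjoint faces whose
dimensions add up to $e$ and whose images meet.

\begin{Cor}\label{Skeleta}
For fixed $m$ and $e$ and for $n\to\infty$, the minimal number of Radon pairs
of such a map is
$$
(1+o(1))\Bigl(\frac n2\Bigr)^{e+2}\ \sum_{a=e+1-m}^{m+1}\frac1{a!\,(e+2-a)!}.
$$
\end{Cor}

\begin{proof}
Put $N=e+2$ and $\kappa=e+1-m$, so that $1\le\kappa\le N/2$. Let $\Sigma$
consist of the signed sets $A\cup(-B)$, where $A$ and $B$ are disjoint,
possibly empty faces of the skeleton with $f(A)\cap f(B)=\emptyset$. A point
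of such a simplex has the form $(1-t)\xi+t\,s(\xi')$ with $\xi$ in $A$ and
$\xi'$ in $B$. Send it to $(1-t)f(\xi)-tf(\xi')\in\R^{e+1}$. This vector is
never zero, so normalizing gives an antipodal map $\Sigma\to S^{N-2}$. Since
$\nu_\kappa(\Sigma)$ is twice the number of Radon pairs, the lower bound
follows from Theorem~\ref{MainThm}.

For the upper bound, map the vertices to independent uniform points of $S^e$
and extend geodesically. The Radon pairs then correspond to the $N$-element
subsamples of type at least $\kappa$. By the equality case of
Theorem~\ref{Random}, their expected number is
$(1+o(1))V_\kappa(n/2)^N$.
\end{proof}

\begin{Rem}
The proof of Theorem~\ref{MainThm} gives up a small fixed proportion of the
degree in Theorem~\ref{Lift}, and it treats the conditions coming from the
pairs $\{l,-l\}$ as an error term. Both losses disappear in the limit, which
is why Theorem~\ref{Random} is exact. They do not disappear for a fixed
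arrangement, and the conjectured inequality
$f_{\le k}\le f_{\le k}^{\rm cyc}$ remains open in general.
\end{Rem}

\end{document}
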